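\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\ensuremath{\mathsf{X}}}
\newcommand{\LA}{\ensuremath{\mathsf{LA}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Unif}{\textsc{Unification}}
\newcommand{\Conf}{\textsc{Conflict}}
\newcommand{\KConf}{\textsc{Known-Conflict}}

\begin{document}

\title{Quantifier Instantiation Modulo AC and Shostak Theories:\\
Complexity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ground AC-completion modulo a Shostak theory decides ground problems with
associative and commutative symbols, but an SMT solver must also instantiate
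quantified axioms modulo the same theory. We determine how far this can be
done completely. For uninterpreted symbols, it is NP-complete to decide
whether an axiom has an instance in conflict with given ground literals. We
prove that this problem is undecidable as soon as the signature contains an
AC symbol and one other non-constant symbol. One fixed equation in two
variables suffices, and it follows that rigid $E$-unification modulo AC is
undecidable. In contrast, trigger matching, unification and the search for
conflicts between known terms are EXPSPACE-complete, like the ground word
problem itself, for any number of AC and uninterpreted symbols combined with
linear arithmetic. The upper bound rests on a new theorem on commutative
monoids: the equations whose addition to a presentation identifies two given
elements form a semilinear set with doubly exponential coefficients.
\end{abstract}

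\section{Introduction}

The proof obligations sent to automated theorem provers usually mix ground
facts with quantified axioms. An SMT solver treats the two parts separately.
A decision procedure examines the current set $\Gamma$ of ground literals,
and an instantiation mechanism supplies it with ground instances of the
axioms. \emph{Trigger-based} instantiation matches patterns against the terms
of $\Gamma$ modulo its equalities~\cite{dMB07}. \emph{Conflict-based}
instantiation looks for a single instance which contradicts
$\Gamma$~\cite{RTM14}. For uninterpreted symbols, both are cases of one
NP-complete problem, for which Barbosa, Fontaine and Reynolds gave a complete
calculus~\cite{BFR17}.

Many operators are associative and commutative (AC). Conchon, Contejean and
Iguernelala~\cite{CCI12} built these laws into the ground procedure: their
algorithm \textsf{AC(X)} combines AC symbols, uninterpreted symbols and a
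Shostak theory \X. They also identified instantiation as the main obstacle to
its use in a solver. Without the AC axioms, the terms on which triggers used
to match are no longer generated, so that instantiation itself has to work
modulo AC and the ground equalities. They left this extension open. The
difficulty persists in recent work on e-graphs modulo AC, where matching is
explicitly incomplete~\cite{RUH26}.

Reordering the arguments of the terms of $\Gamma$ is not enough. Let $+$ be a
user-defined AC symbol, and consider
\[
\Gamma=\{\,a+b\approx a,\ \ a+c\not\approx a\,\}
\qquad\text{and}\qquad \forall x.\ x+x\approx c .
\]
The instance $b+b\approx c$ contradicts $\Gamma$, although $b+b$ is equal to
no subterm of $\Gamma$. So do the instances $x\mapsto b+b$,
$x\mapsto b+b+b$, and so on, which are pairwise different modulo $\Gamma$.
The search space is infinite, and every candidate changes the ground theory
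in its own way.

In this paper, we settle the decidability of both forms of instantiation
modulo AC. Our results are the following.
\begin{enumerate}
\item \emph{Conflict detection is undecidable} (Theorem~\ref{thm:undec}). Let
$f$ be a unary uninterpreted symbol and write $2x$ for $x+x$. No algorithm
decides, given $\Gamma$, whether the fixed axiom
\[
\forall x,y.\quad a+2x\ \approx\ b+2y+f(a+q+4x)
\]
has an instance which contradicts $\Gamma$. Hence rigid $E$-unification
modulo AC is undecidable, even with a single non-ground equation.

\item \emph{Matching, unification and conflicts between known terms are
EXPSPACE-complete} (Theorem~\ref{thm:main}), for any number of AC and
uninterpreted symbols, with or without linear arithmetic. A term is known if
it is equal to an AC product, or to a linear combination, of subterms of the
input, as $b+b$ is above. Matching and unification remain decidable for every
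equational Shostak theory whose general unification problem is decidable
(Theorem~\ref{thm:shostak}).

\item \emph{The boundary is exact} (Corollary~\ref{cor:class}). Without \X,
unrestricted conflict detection is in NP if there is no AC symbol, is
EXPSPACE-complete if one AC symbol is the only non-constant symbol, and is
undecidable for every other signature.
\end{enumerate}
The main ingredient of the upper bound is Theorem~\ref{thm:semi}. It
describes, by linear constraints, all the equations which would force a given
equality in a finitely presented commutative monoid.

Ground AC theories have finite convergent presentations~\cite{NR91,Mar91,Kap21},
and their word problem is EXPSPACE-hard~\cite{MM82}. The earlier result
closest to our upper bound is due to Narendran and Rusinowitch~\cite{NR93},
who proved that unifiability is decidable in these theories. We add the
theory \X, the exact complexity and, above all, conflicts, where the unknown
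is part of the presentation. Rigid $E$-unification is NP-complete for
uninterpreted symbols~\cite{GNPS90} and undecidable when several problems
must be solved simultaneously~\cite{DV96}. Our result concerns a single
problem; to our knowledge its status modulo AC had not been determined. The
division of signatures in item~3 is the one found by Treinen~\cite{Tre92} for
the full first-order theory of terms modulo AC.

Several of our tools are borrowed. The decomposition into component problems
is that of Baader and Schulz~\cite{BS96,BS98}, with constants shared as
in~\cite{NO79,Rin92}. We use the bounds of Mayr and Meyer~\cite{MM82} and of
Leroux~\cite{Ler22} for a fixed commutative presentation. Separating small
from large coordinates goes back to Rackoff~\cite{Rac78}, and well-nested
runs are summarized by congruences in~\cite{GMPSZ22}. Finally, the reversible
simulation of a bounded counter by two complementary constants comes
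from~\cite{MM82}. In our reduction the instance chooses the bounds, and one
equation provides the zero tests of both counters.

\medskip\noindent\textit{Outline.} Section~\ref{sec:prob} defines the
instantiation problems, and Section~\ref{sec:flat} describes the algebra in
which they are solved. Section~\ref{sec:monoid} proves the semilinearity
theorem. The algorithm is given in Section~\ref{sec:algo} and analyzed in
Section~\ref{sec:correct}. Section~\ref{sec:undec} contains the
undecidability proof, whose main part can be read directly after
Section~\ref{sec:prob}. Section~\ref{sec:concl} concludes.

\section{Instantiation Problems}\label{sec:prob}

Terms are built from variables, an infinite set of uninterpreted constants,
and three disjoint signatures: a finite set $\Sigma_{AC}$ of AC symbols, a
finite set $\Sigma_\CE$ of non-constant uninterpreted symbols, and the
countable signature $\Sigma_\X$ of an equational theory \X. We assume that
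\X{} has a \emph{nontrivial} model, that is, one with at least two elements.
Our main examples are the empty theory over the empty signature, and linear
rational arithmetic \LA. The latter is the theory of $\Q$-vector spaces with
a constant $1$, the literal $1\not\approx0$ being added to the input.
Predicates are encoded by function symbols.

A \emph{context} $\Gamma$ consists of a finite set $E$ of ground equations
and a finite set $D$ of ground disequations. We write $=_E$ for the
congruence on ground terms generated by $E$, AC and \X. The quotient by $=_E$
is a model of $E$. Hence $\Gamma$ is consistent modulo AC and \X{} if and
only if $s\neq_E t$ for all $s\not\approx t$ in $D$.

A ground clause is \emph{conflicting} if it is inconsistent with $\Gamma$.
This happens exactly when each of its literals is conflicting. For a
consistent $\Gamma$, a negative literal $s\not\approx t$ is conflicting if
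and only if $s=_Et$. A positive literal $s\approx t$ is conflicting if and
only if $E\cup\{s\approx t\}$ identifies the two sides of a member of $D$.

\begin{defi}
Let $\Gamma$ be a context and $C$ a clause. The \emph{named} terms are the
ground subterms of $\Gamma$ and $C$. A ground term is \emph{known} if it is
equal modulo $=_E$ to a term built from named terms either with a single AC
symbol, used any number of times, or with symbols of $\Sigma_\X$ only.
\end{defi}

\begin{defi}
The input of the following problems is a consistent context $\Gamma$ and a
clause $C$.
\begin{itemize}
\item \Conf: is there a ground substitution $\sigma$ such that $C\sigma$ is
conflicting?
\item \KConf: is there such a $\sigma$ for which both sides of every positive
literal of $C\sigma$ are known?
\item \Unif: the common special case where $C$ has only negative literals.
\end{itemize}
\end{defi}

\Conf{} is the $E$-ground (dis)unification problem of~\cite{BFR17}, taken
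modulo AC and \X. \Unif{} asks for a solution of a system of equations modulo
$=_E$. Trigger matching is the case where one side of each equation is
ground. Note that \KConf{} constrains only the sides of the positive
literals; variables may take arbitrary values.

To avoid degenerate cases, we assume that the input contains an uninterpreted
constant and that $E$, AC and \X{} have a common nontrivial model. The second
condition is automatic when \X{} is empty or \LA. Uninterpreted constants
which do not occur in the input can be ignored, since replacing them in a
solution by a constant which does occur yields another solution.

\section{Flat Presentations and Their Initial Algebra}\label{sec:flat}

We split the theory into \emph{components}: one for each AC symbol $u$, one,
written $\CE$, for $\Sigma_\CE$, and one for \X. Component $i$ has a
signature $\Sigma_i$ and axioms $T_i$. A \emph{presentation} consists of a
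finite nonempty set $K$ of constants, called \emph{names}, and of a finite
set $E_i$ of ground equations over $\Sigma_i\cup K$ for each $i$.

The input is flattened in the usual way. Every named term receives a name,
and uninterpreted constants name themselves. A named term
$g(t_1,\dots,t_m)$ with $g\in\Sigma_i$ contributes the equation
$g(k_1,\dots,k_m)\approx k$ between the corresponding names to $E_i$. For
each equation of $E$, the names of its two sides are merged. The result is a
definitional extension of $E$, for which we keep the notation $=_E$, and $D$
becomes a set of disequations between names.

A presentation is \emph{closed} if no $T_i\cup E_i$ entails an equation
between distinct names. Its \emph{closure} is obtained by merging such names
as long as possible. This takes fewer than $|K|$ merges.

For a set $Y$, let $F_i(Y)$ be the $T_i$-algebra with generators $K\uplus Y$
and relations $E_i$, and let $M_i=F_i(\emptyset)$. The next lemma is the
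amalgamation construction of~\cite{BS98}, with shared names.

\begin{lem}\label{lem:amalgam}
Consider a closed presentation in which every $T_i\cup E_i$ has a nontrivial
model. Its initial algebra has the form $A=K\uplus\biguplus_iA_i$, and the
elements of $A\setminus K$ have ranks in $\N$, such that for every $i$, with
$Y_i=\bigcup_{j\neq i}A_j$:
\begin{enumerate}
\item the $(\Sigma_i\cup K)$-reduct of $A$ is $F_i(Y_i)$;
\item each $a\in A_i$ is generated in $F_i(Y_i)$ by $K$ and the elements of
$Y_i$ of rank smaller than that of $a$.
\end{enumerate}
In particular, distinct names have distinct values.
\end{lem}

\begin{proof}
If $Y\subseteq Y'$, then $F_i(Y)$ embeds in $F_i(Y')$, because sending
$Y'\setminus Y$ to a name gives a retraction. Thus names are distinct in
every $F_i(Y)$. Moreover $y\notin F_i(Y\setminus\{y\})$ for $y\in Y$, since
in a nontrivial model the value of $y$ can be changed alone.

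Starting from $Y_i^0=\emptyset$, define
\[
A_i^r=F_i(Y_i^r)\setminus(K\cup Y_i^r),\qquad
Y_i^{r+1}=\bigcup_{j\neq i}A_j^r ,
\]
taking fresh objects for the new elements at each stage. By the previous
paragraph these sets increase with $r$. Let $A_i=\bigcup_rA_i^r$, and let the
rank of $a\in A_i$ be the least $r$ with $a\in A_i^r$. All the algebras
$F_i(Y_i)$ have the same carrier $A$. Together they form a model of the
presentation which satisfies 1 and 2.

It remains to show that $A$ is initial. For $a\in A_i$, choose a term $t_a$
as provided by~2. Define ground terms by $\tau(k)=k$ and, by induction on
ranks, $\tau(a)=t_a\{y\mapsto\tau(y)\}$. Suppose that $g\in\Sigma_i$ and
$g(a_1,\dots,a_m)=a$ in $A$. Replace in this equality each element $b$ of
$A_i$ by $t_b$. The resulting equation holds in $F_i(Y_i)$, so it follows
from $T_i\cup E_i$. Substituting $\tau(y)$ for $y$ gives
$g(\tau(a_1),\dots,\tau(a_m))=_E\tau(a)$. By induction, every ground term of
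value $a$ is therefore equal to $\tau(a)$ modulo $=_E$.
\end{proof}

From now on, the presentation is the closure of the flattened input. The
values of the known terms are the elements of the algebras
$M_i\subseteq K\cup A_i$ with $i\neq\CE$. We identify ground terms with their
values when convenient.

\begin{lem}\label{lem:conflict}
Let $m$ and $m'$ be known.
\begin{enumerate}
\item If $m,m'\in M_i$, then $m\approx m'$ is conflicting if and only if,
after adding it to $E_i$, the closure merges the two sides of a member of $D$.
\item If no $M_i$ with $i\ne\CE$ contains both $m$ and $m'$, then
$m\approx m'$ is not conflicting.
\end{enumerate}
\end{lem}

\begin{proof}
1. Merges are sound, and nothing is conflicting if $D$ is empty. If $D$ is
nonempty and no member of $D$ is merged, at least two names remain. Every
component then has a nontrivial model, and Lemma~\ref{lem:amalgam} gives a
model of $\Gamma\cup\{m\approx m'\}$.

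2. We have $m\in M_i\setminus K$ and $m'\in M_j\setminus K$ with $i\neq j$.
Take a new name $k$, and add $m\approx k$ to $E_i$ and $m'\approx k$ to
$E_j$. The algebras $M_i$ and $M_j$ do not change, and the other components
receive a free generator. The presentation is still closed, so
Lemma~\ref{lem:amalgam} applies again.
\end{proof}

\begin{lem}\label{lem:oneside}
If \X{} is empty, then all subterms of a known term are known, and at least
one side of every conflicting equation is known.
\end{lem}

\begin{proof}
An element outside $M_u$ involves a generator from $Y_u$. Its product by $u$
with any element involves that generator too and is not itself a generator.
This product thus lies in $A_u\setminus M_u$ and is unknown. An uninterpreted
symbol applied to a tuple which is not made of names gives an element of
$A_\CE$, which is unknown as well. So an operation with an unknown argument
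has an unknown value. Identifying all unknown elements is therefore a
congruence of $A$. The quotient satisfies $\Gamma$ and every equation between
unknown terms.
\end{proof}

\section{Adding One Equation to a Commutative Monoid}\label{sec:monoid}

For an AC symbol $u$, a product of names is a nonzero vector of $\N^K$, and
$E_u$ is a set of pairs of such vectors. By Lemma~\ref{lem:conflict}, we must
understand which additional pairs identify two given names. This section
answers that question.

The \emph{norm} of an integer vector is the largest absolute value of its
coordinates. A set of vectors is \emph{semilinear of norm at most $H$} if it
is a finite union of linear sets $b+\N p_1+\dots+\N p_k$ whose \emph{bases}
$b$ and \emph{periods} $p_j$ have norm at most $H$. Given a finite set $R$ of
pairs of vectors of $\N^n$, we write $\equiv_R$ for the congruence generated
by $R$, and $\equiv_{l,r}$ for the one generated by $R\cup\{(l,r)\}$.

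\begin{thm}\label{thm:semi}
There is a polynomial $P$ with the following property. If $H\geq2$, and if
$c,d\in\N^n$ and all vectors in $R$ have norm at most $H$, then
\[
S(R,c,d)=\{(l,r)\in\N^n\times\N^n\mid c\equiv_{l,r}d\}
\]
is semilinear of norm at most $H^{2^{P(n)}}$.
\end{thm}

\paragraph{Example.} Let $n=2$ and $R=\{(e_1+e_2,0)\}$, so that the quotient
is $\Z$. Then $S(R,6e_1,0)$ consists of the pairs whose difference in $\Z$
divides $6$. Letting $c$ vary would define divisibility, and adding two pairs
instead of one would define coprimality. Neither relation is semilinear, so
the theorem extends in neither direction.

\medskip
We fix $R$, $c$, $d$ and write $S$ for $S(R,c,d)$. The notation $H^*$ stands
for a bound $H^{2^{P(n)}}$, where the polynomial $P$ is independent of the
data but may change from one occurrence to the next. Thus $(H^*)^*=H^*$.

\subsection{Bounds on Congruences}

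For $W\subseteq\{1,\dots,n\}$, let $\N^n_W$ be the monoid of the vectors of
$\Z^n$ which are nonnegative outside $W$. We use three known facts, in
dimensions polynomial in $n$.
\begin{description}
\item[(F1)] Consider a formula built with $\wedge$, $\vee$, $\exists$ from
polynomially many integer variables and atoms. If each atom is a linear
equation or inequality with coefficients bounded by $H$, or a membership in a
semilinear set of norm at most $H$, then the formula defines a semilinear set
of norm $H^*$.
\item[(F2)] A congruence on $\N^n_W$ generated by pairs of norm at most $H$
is semilinear of norm $H^*$.
\item[(F3)] For such a congruence, two congruent vectors of norm at most $H$
are joined by a derivation all of whose vectors have norm $H^*$.
\end{description}
For (F1), choose a disjunct and a linear set for each membership. What
remains is a linear system over $\N$ with polynomially many equations and
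$H^{n^{O(1)}}$ unknowns. Its minimal solutions, and those of its homogeneous
part, have norm $H^{n^{O(1)}}$ by Pottier's bound~\cite{Pot91}.

For $W=\emptyset$, (F3) is the bound of Mayr and Meyer~\cite{MM82}, and (F2)
follows from (F1) and Leroux's description of mutual reachability in Petri
nets~\cite{Ler22}. According to it, the congruence is a finite union of sets
of pairs $(x,y)$, each given by exact values or lower bounds for the
coordinates and by a condition $y-x\in v+L$, where all constants and the
generators of the lattice $L$ have norm $H^*$. For general $W$, present
$\N^n_W$ as a quotient of $\N^{n+|W|}$, with a new generator $\bar e_i$ and a
pair $(e_i+\bar e_i,0)$ for each $i\in W$.

\begin{lem}\label{lem:cong}
Let $\sim$ be a congruence on $\N^n_W$ which is semilinear of norm at most
$H$.
\begin{enumerate}
\item It is generated by pairs of norm $H^*$.
\item There is a bound $B=H^*$ such that, if $e$ has norm at most $H$,
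$e\sim x$ and $x_j>B$, then $e\sim e+p$ for some $p\in\N^n_W$ with $p_j>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Pulling $\sim$ back to $\N^{n+|W|}$, we may assume $W=\emptyset$. The set
of pairs $x\sim y$ with $x>_{\mathrm{lex}}y$ has norm $H^*$ by (F1), and its
componentwise minimal elements are among its bases. Used as rewriting rules,
these elements decrease every vector which is not the lexicographically least
of its class. Hence they generate $\sim$.

2. By (F1), the class of $e$ has norm at most some $B=H^*$. So $x=b+p$, where
$b$ has norm at most $B$ and $b+\N p$ is contained in the class. Then
$p_j>0$, $p\in\N^n_W$, and $e+p\sim b+p\sim e$.
\end{proof}

\subsection{Paths and Arches}

A \emph{$W$-path for $(l,r)$} is a sequence of steps $m+\alpha\to m+\beta$,
where the \emph{remainder} $m$ lies in $\N^n_W$. Each step is marked as
\emph{flat}, with $(\alpha,\beta)\in R\cup R^{-1}$, as \emph{up}, with
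$(\alpha,\beta)=(l,r)$, or as \emph{down}, with $(\alpha,\beta)=(r,l)$. A
\emph{path} is an $\emptyset$-path, that is, a derivation for $\equiv_{l,r}$.

The \emph{level} of a position is the number of up steps minus the number of
down steps before it. A \emph{$W$-arch} is a $W$-path whose level is never
negative and ends at $0$. Arches can be reversed, concatenated and translated
by elements of $\N^n_W$. Being joined by a $W$-arch is therefore a congruence
on $\N^n_W$.

We shall often \emph{shift} a $W$-path. Suppose that $l',r'$ agree with $l,r$
outside $W$, and let $w=(r'-l')-(r-l)$. Adding $kw$ to each vector at level
$k$ turns a $W$-path for $(l,r)$ into a $W$-path for $(l',r')$. In
particular, the $W$-arch congruence depends only on the coordinates of $l$
and $r$ outside $W$.

We say that $e\in\N^n$ \emph{pumps} $W$ modulo a congruence if $e$ is
congruent to $e+p$ for some $p\in\N^n$ which is positive on $W$.

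\begin{lem}\label{lem:pump}
If $c$ and $d$ both pump $W$ modulo $\equiv_{l,r}$ and are joined by a
$W$-path for $(l,r)$, then $c\equiv_{l,r}d$.
\end{lem}

\begin{proof}
Write $\equiv$ for $\equiv_{l,r}$, and let $c\equiv c+p$ and $d\equiv d+p'$
with $p,p'$ positive on $W$. For large $k$, the translates of the $W$-path by
$kp$ and by $kp'$ are paths. Hence
\[
c\equiv c+kp\equiv d+kp\equiv d+kp+kp'\equiv c+kp+kp'
\equiv c+kp'\equiv d+kp'\equiv d.\qedhere
\]
\end{proof}

\subsection{Cells}

An \emph{$(H,N)$-cell} is a set $\CC$ of pairs $(l,r)$ specified as follows
by two sets $I,J\subseteq\{1,\dots,n\}$. The coordinates $l_i$ with $i\in I$
and $r_j$ with $j\in J$ range over all integers greater than $N$. Every other
coordinate has a prescribed value, at most $H$. We write $W=I\cup J$.

\begin{lem}\label{lem:stable}
There is a bound $N=H^*$, with $N>H$, such that the following holds for every
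$(H,N)$-cell $\CC$ and for $e\in\{c,d\}$.
\begin{enumerate}
\item The $I$-arch congruence $\theta$ is the same for all pairs of $\CC$.
\item If $e\mathrel\theta x$ and $x_j>N$, then $e\mathrel\theta e+p$ for some
$p\in\N^n_I$ with $p_j>0$.
\item If $e\equiv_Rx$ and $x_i>N$ for all $i\in I$, then $e$ pumps $I$ modulo
$\equiv_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l^\circ$ be $l$ with its coordinates in $I$ set to zero, and let
$r^\circ$ be $r$ with its coordinates in $W$ set to zero. These vectors have
norm at most $H$, and depend only on $I$, $J$ and the prescribed values. By
shifting, every pair of $\CC$ has the same $I$-arch congruence as a pair
$(l^\circ,r^\circ+\rho)$, where $\rho$ exceeds $N$ on $J\setminus I$ and
vanishes elsewhere.

Define a congruence $\kappa$ on $\N^n_I$ by
\[
m\mathrel\kappa m'\iff r^\circ+m\text{ and }r^\circ+m'
\text{ are joined by a $W$-arch for }(l^\circ,r^\circ).
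\]
If the level is recorded in an extra coordinate, these arches become the
derivations in $\N^n_W\times\N$, for $R$ and the pair
$((l^\circ,0),(r^\circ,1))$, between vectors whose last coordinate is $0$. By
(F2), (F1) and Lemma~\ref{lem:cong}, $\kappa$ is generated by a set $G$ of
pairs of norm $H^*$. Let $\theta$ be the congruence on $\N^n_I$ generated by
$R$ and the pairs $(l^\circ+m,l^\circ+m')$ with $(m,m')\in G$. It contains
$(l^\circ+m,l^\circ+m')$ whenever $m\mathrel\kappa m'$. It has norm $H^*$ by
(F2), and its definition does not involve $N$. We show that it is the
$I$-arch congruence of $(l^\circ,r^\circ+\rho)$.

An $I$-arch for this pair consists of flat steps at level $0$ and of
excursions
\[
l^\circ+m\to r^\circ+\rho+m\to\dots\to r^\circ+\rho+m'\to l^\circ+m'
\]
whose middle part is an $I$-arch, hence a $W$-arch. Shifting the middle part
and translating it by $-\rho$ gives $m\mathrel\kappa m'$. So the ends of the
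arch are related by $\theta$.

Conversely, let $(m,m')\in G$. By (F3), for a suitable $N=H^*$ there is a
$W$-arch for $(l^\circ,r^\circ)$ from $r^\circ+m$ to $r^\circ+m'$ whose
remainders have norm at most $N$. Add $(k+1)\rho$ to each of its vectors at
level $k$. Since $k\geq0$, every remainder increases by at least $\rho$, and
so belongs to $\N^n_I$. We obtain an $I$-arch for $(l^\circ,r^\circ+\rho)$
from $r^\circ+\rho+m$ to $r^\circ+\rho+m'$. With an up step before it and a
down step after it, it joins $l^\circ+m$ to $l^\circ+m'$. This proves 1.

Finally, take $N$ above the bounds $B$ of Lemma~\ref{lem:cong} for $\theta$
and for $\equiv_R$. This gives 2, and 3 follows by summing the vectors $p$
obtained for the elements of $I$.
\end{proof}

The next lemma is the central step. Informally, a large coordinate which
cannot be pumped prevents the level from becoming negative, and its exact
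value is then irrelevant.

\begin{lem}\label{lem:dicho}
Let $\CC$ be an $(H,N)$-cell, with $N$ as in Lemma~\ref{lem:stable}. Then
$S\cap\CC=\emptyset$, or $\CC\subseteq S$, or both $c$ and $d$ pump $W$
modulo $\equiv_{l,r}$ for every $(l,r)\in\CC$.
\end{lem}

\begin{proof}
We may assume $c\not\equiv_Rd$. Suppose that the first and third alternatives
fail. By symmetry, assume that $c$ fails to pump $W$ for some pair of $\CC$.
Choose $(l,r)\in S\cap\CC$ and a path $\pi$ from $c$ to $d$ for this pair.
Exchanging the roles of $l$ and $r$ if necessary, we may assume that the
first non-flat step of $\pi$ is up. Then $c\equiv_Rx$ for some $x\geq l$. By
Lemma~\ref{lem:stable}(3), $c\equiv_Rc+p_0$ for some $p_0\in\N^n$ which is
positive on $I$.

Call $j$ \emph{free for} $e$ if $e\mathrel\theta e+p$ for some $p\in\N^n_I$
with $p_j>0$. Suppose that every $j\in J\setminus I$ is free for $c$. By
summing, $c\mathrel\theta c+p$ with $p\in\N^n_I$ positive on $J\setminus I$.
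For any pair of $\CC$, translating the corresponding $I$-arch by a large
multiple $kp_0$ gives a path from $c+kp_0$ to $c+p+kp_0$. So $c$ pumps $W$
for every pair of $\CC$, contrary to our assumption. Hence some
$j\in J\setminus I$ is not free for $c$.

The level of $\pi$ is never negative. Otherwise, the part of $\pi$ before the
first step to level $-1$ would be an arch from $c$ to a vector $x\geq r$. As
$x_j>N$, Lemma~\ref{lem:stable}(2) would make $j$ free for $c$.

The index $j$ is not free for $d$ either. Otherwise there would be an
$I$-arch from $d$ to $d+p$ with $p\in\N^n_I$ and $p_j>0$. Follow $\pi$, then
this arch, then the reverse of $\pi$ translated by $p$. The result is an
$I$-arch from $c$ to $c+p$, which is impossible.

The argument on levels thus applies to the reverse of $\pi$ as well. The
final levels of $\pi$ and of its reverse are opposite and both nonnegative.
So $\pi$ is an arch, and $c\mathrel\theta d$. Moreover, the first non-flat
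step of the reverse of $\pi$ is up, so that $d$ pumps $I$ modulo $\equiv_R$
by Lemma~\ref{lem:stable}(3). For every pair of $\CC$, the vectors $c$ and
$d$ therefore both pump $I$ and are joined by an $I$-arch.
Lemma~\ref{lem:pump} gives $\CC\subseteq S$.
\end{proof}

\begin{lem}\label{lem:cell}
For every such cell, $S\cap\CC$ is semilinear of norm $H^*$.
\end{lem}

\begin{proof}
The cell is a linear set of norm at most $N+1$, so only the third alternative
of Lemma~\ref{lem:dicho} needs attention. In that case, by
Lemma~\ref{lem:pump}, a pair $(l,r)\in\CC$ is in $S$ if and only if it has a
$W$-path from $c$ to $d$.

Let $\bar l,\bar r$ be $l,r$ with all coordinates in $W$ set to zero. They
are the same for all pairs of $\CC$. Let $\Lambda$ be the set of all $(g,k)$,
with $g\in\Z^n$ vanishing outside $W$, such that some $W$-path for
$(\bar l,\bar r)$ leads from $c$ to $d+g$ with final level $k$. Put
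$w=(r-l)-(\bar r-\bar l)$ and $\varepsilon=(-w,1)$. By shifting,
\begin{equation}\label{eq:lattice}
(l,r)\in S\iff k\varepsilon\in\Lambda\text{ for some }k\in\Z .
\end{equation}

The set $\Lambda$ is defined by $(c,0)\sim(d,0)+(g,k)$, where $\sim$ is the
congruence on $\N^n_W\times\Z$ generated by $R$ and
$((\bar l,0),(\bar r,1))$. So it has norm $H^*$. Its elements are invertible
in $\N^n_W\times\Z$, and hence it is closed under
$(\lambda_1,\lambda_2,\lambda_3)\mapsto\lambda_1-\lambda_2+\lambda_3$. If it
is empty we are done. Otherwise it is a coset $\lambda_0+L$, where
$\lambda_0$ is one of its bases and the lattice $L$ is generated by its
periods and the differences of its bases. All these vectors have norm $H^*$.

We claim that $k$ can be bounded by $H^*$ in \eqref{eq:lattice},
independently of $w$. Choose a basis of $\Q L$ among the generators of $L$,
and let $\Delta$ be a nonzero maximal minor of this basis ($\Delta=1$ if
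$L=0$).
\begin{itemize}
\item If $\varepsilon\in\Q L$, then $\Delta\varepsilon\in L$ by Cramer's
rule. So $k$ can be reduced modulo $\Delta$.
\item The space $\Q L$ is the common kernel of integer linear forms whose
coefficients are, up to sign, minors of the basis. If
$\varepsilon\notin\Q L$, one such form $\varphi$ has
$\varphi(\varepsilon)\neq0$. From $k\varphi(\varepsilon)=\varphi(\lambda_0)$
we get $|k|\leq|\varphi(\lambda_0)|$.
\end{itemize}
This proves the claim. For each fixed $k$ within the bound, the pairs of
$\CC$ with $k\varepsilon\in\Lambda$ form a set of norm $H^*$ by (F1), and
finite unions do not increase the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Write the bound of Lemma~\ref{lem:stable} as $N(H)=H^{2^{P_0(n)}}$. Let
$H_0=H$ and $H_{t+1}=N(H_t)$. A pair $(l,r)$ has $2n$ coordinates, so one of
the intervals $(H_t,H_{t+1}]$ with $0\leq t\leq2n$ contains none of them. The
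pair then lies in an $(H_t,H_{t+1})$-cell. There are finitely many such
cells, and Lemma~\ref{lem:cell} applies to each of them with $H_t$ in place
of $H$. Since $H_t\leq H^{2^{2nP_0(n)}}$, the theorem follows.
\end{proof}

\section{The Instantiation Algorithm}\label{sec:algo}

We now give a nondeterministic algorithm for \KConf, and so for \Unif. It has
three steps.

\paragraph{Purify.} Flatten the input and compute the closure. In $C$,
replace ground subterms by their names. Then, from the leaves upward, replace
each remaining subterm $g(z_1,\dots,z_m)$ by a new variable $z$, and record
the \emph{definition} $z\approx g(z_1,\dots,z_m)$. Each side of a literal is
now a variable or a name.

\paragraph{Guess.} Identify some variables with each other or with names, so
that the two sides of every negative literal become identical. Label each
remaining variable by a component, and choose a linear order $<$ on these
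variables. Assign each positive literal to a component $i\neq\CE$ such that
each of its sides is a name or a variable labelled $i$.

\paragraph{Solve.} For each component $i$, let $V_i$ be the set of variables
labelled $i$, and let $U_i$ be the set of the other variables, viewed as
generators. Accept if, for every $i$, there is a map
$\sigma_i:V_i\to F_i(U_i)$ which, extended by the identity on $K\cup U_i$,
satisfies the following conditions.
\begin{description}
\item[(S1)] All definitions whose symbol is in $\Sigma_i$ hold in $F_i(U_i)$.
\item[(S2)] $\sigma_i(z)\in F_i(\{y\in U_i\mid y<z\})$ for all $z\in V_i$.
\item[(S3)] For each positive literal $z\approx z'$ assigned to $i$, the
elements $\sigma_i(z)$ and $\sigma_i(z')$ lie in $M_i$, and the equation
between them is conflicting.
\end{description}

\paragraph{Example.} The formula $F_2$ of~\cite[Section~8]{CCI12}, on which
syntactic matching fails, gives the context
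\[
(b\subseteq d)\approx\top,\qquad c\approx a\cup d,\qquad
(b\cup a\subseteq c)\not\approx\top
\]
and the clause
$(x\subseteq y)\not\approx\top\ \vee\ (x\cup z\subseteq y\cup z)\approx\top$,
where $\cup$ is AC. Let $k$ name $b\cup a$, and let $k'$ name $k\subseteq c$.
We identify $x$ with $b$ and $y$ with $d$. We identify the variables standing
for $x\subseteq y$, $x\cup z$, $y\cup z$ and $x\cup z\subseteq y\cup z$ with
$\top$, $k$, $c$ and $k'$, respectively. The positive literal becomes
$k'\approx\top$, which is conflicting. Labelling $z$ by $\cup$, it remains to
solve $b\cup z\approx k$ and $d\cup z\approx c$ in the commutative semigroup
presented by $b\cup a\approx k$ and $a\cup d\approx c$. The solution
$z\mapsto a$ yields the missing instance.

\section{Correctness and Complexity}\label{sec:correct}

This section proves the following theorem. Soundness and completeness hold
for every \X; the assumption on \X{} is only used to carry out the steps of
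the algorithm.

\begin{thm}\label{thm:main}
Let \X{} be empty or \LA, and let $\Sigma_{AC}$ be nonempty. Then trigger
matching, \Unif{} and \KConf{} are EXPSPACE-complete. The upper bound also
holds when $\Sigma_{AC}$ and $\Sigma_\CE$ are part of the input.
\end{thm}

\subsection{Soundness}

\begin{lem}\label{lem:sound}
If the algorithm accepts, then \KConf{} has a solution.
\end{lem}

\begin{proof}
We define a ground substitution $\sigma$ by induction on $<$. For $z\in V_i$,
choose a term for $\sigma_i(z)$ as allowed by (S2), and replace each $y<z$ in
it by $y\sigma$. For each $i$, the map $y\mapsto y\sigma$ on $U_i$ extends to
a homomorphism $F_i(U_i)\to A$ which fixes $M_i$ and sends $\sigma_i(z)$ to
the value of $z\sigma$. By (S1), all definitions hold in $A$. The negative
literals of $C\sigma$ are then conflicting by the choice of the
identification. The positive ones are conflicting, with known sides, by (S3).
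\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:complete}
If \KConf{} has a solution, then the algorithm accepts.
\end{lem}

\begin{proof}
Extend the solution to the new variables through their definitions, and
evaluate it in $A$. Identify the variables which have the same value, and
replace those whose value is a name by that name. Label $z$ by $i$ if its
value lies in $A_i$, and choose $<$ compatible with the ranks of the values.
By Lemma~\ref{lem:conflict}(2), both sides of a positive literal have their
values in a common $M_i$ with $i\neq\CE$. Assign the literal to this $i$.

Fix a component $i$. The variables of $U_i$ have pairwise distinct values in
$Y_i$. Send the value of each $y\in U_i$ to $y$, and all other elements of
$Y_i$ to a fixed name. By Lemma~\ref{lem:amalgam}(1), this defines a
homomorphism from $F_i(Y_i)$, a reduct of $A$, to $F_i(U_i)$. Let
$\sigma_i(z)$ be the image of the value of $z$. Then (S1) holds because
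homomorphisms preserve equations, (S2) follows from
Lemma~\ref{lem:amalgam}(2), and (S3) holds because the homomorphism fixes
$M_i$.
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With one AC symbol and no variables, each of the three problems contains the
word problem for commutative semigroups, which is EXPSPACE-hard~\cite{MM82}.

For the upper bound, we may use nondeterminism and complementation freely, by
Savitch's theorem. Call a number \emph{small} if it is at most doubly
exponential in a fixed polynomial of the input size. Small numbers can be
stored in exponential space. By (F3), a word problem in an AC component whose
vectors have small norm is decided in exponential space, by guessing a
derivation one vector at a time. Word problems for $\CE$ and \LA{} are
decided by congruence closure and Gaussian elimination. So closures are
computable in exponential space, even after adding an equation of small norm.
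It remains to carry out \textbf{Solve} for each component.

\emph{An AC symbol $u$.} Elements of $F_u(U_u)$ are represented by nonzero
vectors of $\N^K\times\N^{U_u}$. Two vectors represent the same element when
their first parts are congruent modulo $E_u$ and their second parts are
equal. By (F2), this relation is semilinear of small norm.

Consider the set of conflicting pairs $(m,m')$ of nonzero vectors of $\N^K$.
By Lemma~\ref{lem:conflict}(1), a pair is conflicting if and only if there is
a sequence of fewer than $|K|$ equations between names with two properties.
First, each equation follows from the preceding ones in a single component,
the pair $(m,m')$ being added to $E_u$. Second, together they identify the
two sides of a member of $D$. Fix such a sequence and the component used at
each step. Steps in components other than $u$ do not depend on $(m,m')$. A
step $k\approx k'$ in $u$ is the condition $(m,m')\in S(R,k,k')$, where $R$
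consists of $E_u$ and the preceding equations and has norm at most $2$. The
conflicting pairs thus form a finite union of intersections of fewer than
$|K|$ such sets. By Theorem~\ref{thm:semi} and (F1), they form a semilinear
set of small norm.

Conditions (S1)--(S3) are now a formula to which (F1) applies. If it has a
solution, it has one of small norm, namely a base. We guess this solution in
binary, and check it by word problems and closures.

\emph{The component $\CE$.} The elements of $F_\CE(U_\CE)$ are the terms over
$\Sigma_\CE\cup K\cup U_\CE$ which are irreducible by the rules
$g(k_1,\dots,k_m)\to k$ of $E_\CE$. Guess which unknowns are mapped to names,
and to which ones. Substitute these names and reduce the definitions by the
rules. For a solution which agrees with the guess, both sides of each
definition are now instantiated by irreducible terms, so the definition holds
syntactically. Conversely, a syntactic unifier satisfies (S1). It therefore
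suffices to check that a most general unifier exists and respects (S2). Its
remaining variables can be sent to a name.

\emph{The component \LA.} Here $F_\X(U_\X)$ is a finite-dimensional vector
space. Conditions (S1) and (S2), and membership in $M_\X$, are linear. Let
$m\approx m'$ be conflicting, with $m,m'\in M_\X$. By
Lemma~\ref{lem:conflict}(1), adding it to $E_\X$ must cause a first merge, of
distinct names $k$ and $k'$, inside this component. So $k-k'$ is a nonzero
multiple of $m-m'$ in $M_\X$, and the two equations are equivalent. Thus
$m\approx m'$ is conflicting if and only if $m-m'=\lambda(k-k')$ for some
rational $\lambda>0$ and some conflicting equation $k\approx k'$ between
names. After guessing and checking $k\approx k'$ for each literal, we are
left with a linear program.

Lemmas~\ref{lem:sound} and~\ref{lem:complete} complete the proof.
\end{proof}

A solver may need all the matchers of a trigger against a known term, and we
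have seen that there can be infinitely many values to consider. When \X{} is
empty, the matchers have a computable finite description. By
Lemma~\ref{lem:oneside}, every subterm of the instantiated trigger is known.
After choosing the algebra $M_u$ of each subterm, the definitions become
table lookups in $E_\CE$ and congruences modulo the sets $E_u$. These
congruences are effectively Presburger-definable~\cite{Ler22}, and so is the
set of all matchers, viewed as tuples of vectors.

\subsection{Other Shostak Theories}

A canonizer decides equality modulo \X. A solver, given an equation between
$\Sigma_\X$-terms, either reports that it has no solution in a nontrivial
model, or returns a substitution $\mu$ such that the equation is equivalent
modulo \X{} to $\exists\bar z.\bigwedge_xx\approx x\mu$. Here $\bar z$ lists
the variables of the terms $x\mu$, which we may take to be fresh. The
\emph{general} unification problem of \X{} is unification modulo \X{} with
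additional uninterpreted symbols.

\begin{thm}\label{thm:shostak}
If \X{} has a canonizer and a solver, and its general unification problem is
decidable, then \Unif{} is decidable.
\end{thm}

The last hypothesis is necessary, since general unification is the case of
\Unif{} without ground equations and AC symbols.

\begin{proof}
Only the component \X{} needs a new argument. Treat names as variables, and
solve the equations of $E_\X$ one after the other. This cannot fail, since
$E$ has a nontrivial model. We obtain $\mu$ such that $E_\X$ is equivalent to
$\exists\bar z.\bigwedge_{k\in K}k\approx k\mu$. The map $k\mapsto k\mu$
defines a homomorphism from $F_\X(Y)$ to the free \X-algebra on
$\bar z\cup Y$. A choice of witnesses for $\bar z$ in $M_\X$ gives a left
inverse. Both maps fix $Y$.

It follows that the canonizer decides equalities between names, so that the
closure is computable. Both maps also preserve (S1) and (S2), where the
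$\bar z$ are regarded as constants below all variables. The component problem
is thus equivalent to a unification problem modulo \X{} with linear constant
restrictions. Such problems are decidable exactly when general unification
modulo \X{} is decidable~\cite{BS96}.
\end{proof}

\section{Undecidability of Conflict Detection}\label{sec:undec}

By Lemma~\ref{lem:oneside}, when \X{} is empty the only conflicts missed by
our algorithm involve an equation with exactly one unknown side. Such an
equation can act on its own subterms, and so \emph{become} an equation
between known terms. We show that this is enough to simulate any computation.

In this section, $+$ is an AC symbol and $kt$ is the sum of $k$ copies of
$t$. We let $g$ be any other non-constant symbol, uninterpreted or AC, and we
write $f(t)$ for $g(t,\dots,t)$.

\begin{thm}\label{thm:undec}
Let \X{} be empty, and let $a,b,q$ be constants. It is undecidable whether,
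for a given consistent context with one disequation, the equation
\begin{equation}\label{eq:ax}
a+2x\ \approx\ b+2y+f(a+q+4x)
\end{equation}
has a conflicting instance.
\end{thm}

\subsection{Encoding a Two-Counter Machine}

A two-counter machine has finitely many labels, among them a start label
$\ell_0$ and a halting label $h$. Each label $\ell\neq h$ carries one
instruction on a counter $i\in\{1,2\}$. The instruction
$\mathrm{inc}_i(\ell')$ increments the counter and goes to $\ell'$. The
instruction $\mathrm{test}_i(\ell',\ell'')$ goes to $\ell'$ if the counter is
zero, and otherwise decrements it and goes to $\ell''$. It is undecidable
whether a machine halts from $\ell_0$ with both counters at
zero~\cite{Min67}. By adding an instruction, we may assume that $\ell_0$
tests counter~2.

We use as constants the labels, two auxiliary states $s_\ell,s'_\ell$ for
each test, and $a,b,c,d,o,m_1,m_2,n_1,n_2$. The state $s_{\ell_0}$ is the
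constant $q$. Let $(\alpha_1,\beta_1)=(a,b)$ and $(\alpha_2,\beta_2)=(b,a)$.
The context $\Gamma$ is given in Figure~\ref{fig:ctx}.

\begin{figure}[ht]
\[
\begin{array}{|lll|}
\hline
\text{(I)}&\ell+n_i\approx\ell'+m_i&\text{for }\ell:\mathrm{inc}_i(\ell')\\[2pt]
\text{(D)}&\ell+m_i\approx\ell''+n_i&\text{for }\ell:\mathrm{test}_i(\ell',\ell'')\\[2pt]
\text{(Z)}&\ell\approx\alpha_i+s_\ell,\quad
\beta_i+s_\ell\approx\beta_i+s'_\ell,\quad
\alpha_i+s'_\ell\approx\ell'&\text{for }\ell:\mathrm{test}_i(\ell',\ell'')\\[2pt]
\text{(H)}&h+e\approx h&\text{for }e\in\{a,b,m_1,m_2,n_1,n_2\}\\[2pt]
\text{(T)}&c+n_1\approx c,\quad d+n_2\approx d,\quad b+o+c\approx a+d&\\[2pt]
\text{(F)}&f(h)\approx o&\\[2pt]
\text{(G)}&a+c\not\approx b+o+d&\\
\hline
\end{array}
\]
\caption{The context associated with a machine.}\label{fig:ctx}
\end{figure}

The intended instances are $x\mapsto k_1n_1$ and $y\mapsto k_2n_2$, with
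$k_1,k_2\geq1$. Put $N_i=2k_i$ and $w=a+q+2N_1n_1$. The instance of
\eqref{eq:ax} is then
\begin{equation}\label{eq:inst}
a+N_1n_1\ \approx\ b+N_2n_2+f(w).
\end{equation}
Counter values $j=(j_1,j_2)$ with $j_i\leq N_i$ are encoded by
\[
[j]=j_1m_1+(N_1-j_1)n_1+j_2m_2+(N_2-j_2)n_2 .
\]
Counter $i$ is zero exactly when $[j]$ contains $N_in_i$. So \eqref{eq:inst}
tests counter~1 when read from left to right, and counter~2 when read from
right to left. We write $\delta_1=N_2n_2-N_1n_1$ and $\delta_2=-\delta_1$ for
the corresponding changes in the multiplicities of $n_1$ and $n_2$.

\begin{lem}\label{lem:halt}
If the machine halts, then \eqref{eq:ax} has a conflicting instance.
\end{lem}

\begin{proof}
Choose an intended instance such that $N_1$ and $N_2$ bound the counters
during the run. We compute modulo \eqref{eq:inst} and the equations of
$\Gamma$, writing $z$ for $f(w)$. First,
\[
w=b+q+[0,0]+z=\ell_0+[0,0]+z .
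\]
Next, each step of the run from $(\ell,j)$ to $(\tilde\ell,\tilde\jmath)$
gives $\ell+[j]+z=\tilde\ell+[\tilde\jmath]+z$. For increments and decrements
this is (I) or (D). For a successful zero test of counter $i$, (Z) and
\eqref{eq:inst} give
\[
\begin{aligned}
\ell+[j]+z&=\alpha_i+s_\ell+[j]+z=\beta_i+s_\ell+v\\
&=\beta_i+s'_\ell+v=\alpha_i+s'_\ell+[j]+z=\ell'+[j]+z,
\end{aligned}
\]
where $v=[j]+\delta_1+2z$ if $i=1$, and $v=[j]+\delta_2$ if $i=2$.

At the end of the run, (H) yields $w=h+z$. By (H) and \eqref{eq:inst},
\[
h+z=h+b+N_2n_2+z=h+a+N_1n_1=h .
\]
So $w=h$, and $z=f(h)=o$ by congruence. The instance now reads
$a+N_1n_1=b+N_2n_2+o$. Using (T), we obtain
\[
\begin{aligned}
a+c&=a+N_1n_1+c=b+o+c+N_2n_2=a+d+N_2n_2=a+d,\\
b+o+d&=b+N_2n_2+o+d=a+d+N_1n_1=b+o+c+N_1n_1=a+d .
\end{aligned}
\]
This contradicts (G).
\end{proof}

\subsection{Excluding Spurious Conflicts}

For the converse, we build a model of $\Gamma$ together with any given
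instance. The first lemma disposes of the unintended instances. It also shows
that $\Gamma$ is consistent.

\begin{lem}\label{lem:type}
If the instance of \eqref{eq:ax} by $\sigma$ is conflicting, then $x\sigma$
is a sum of copies of $n_1$, and $y\sigma$ is a sum of copies of $n_2$.
\end{lem}

\begin{proof}
For a finite set $Q$, let $B_Q$ consist of the subsets of $Q$ and an
absorbing element $\bot$. The sum of two disjoint sets is their union, and
every other sum is $\bot$. This operation is AC, and $2\xi=\bot$ for all
$\xi\neq\emptyset$.

Suppose that $x\sigma$ is not a sum of copies of $n_1$. In $B_{\{a,c\}}$,
interpret $n_1$ by $\emptyset$, the constants $a,c$ by their singletons, and
every other symbol except $+$ by the constant function $\bot$. Constant
functions are AC. The equation $c+n_1\approx c$ holds, and both sides of
every other equation of $\Gamma$ have the value $\bot$. Since
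$a+c=\{a,c\}$, (G) holds too. The value of $x\sigma$ is not $\emptyset$, so
both sides of the instance have the value $\bot$. The instance is not
conflicting.

Suppose that $y\sigma$ is not a sum of copies of $n_2$. In $B_{\{b,o,d\}}$,
interpret $n_2$ by $\emptyset$, the constants $b,o,d$ by their singletons,
the other constants by $\bot$, and every non-constant symbol except $+$ by
the constant function $\{o\}$. Then $d+n_2\approx d$, (F) and (G) hold. Both
sides of every other equation of $\Gamma$, and of the instance, have the
value $\bot$.
\end{proof}

\begin{lem}\label{lem:nohalt}
If the machine does not halt, then no instance \eqref{eq:inst} is
conflicting.
\end{lem}

\begin{proof}
Let $B$ be the commutative monoid generated by the constants of the
encoding, with the relations (I), (D), (Z), (H), (T) and
\[
a+N_1n_1\approx b+N_2n_2.\tag{$*$}
\]
We first show that $w\neq h$ in $B$. Call a configuration $(\ell,j)$
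\emph{live} if $j_1\leq N_1$, $j_2\leq N_2$, and the machine, with unbounded
counters, does not halt from it. The machine is deterministic. Hence, of two
consecutive configurations within the bounds, either both are live or neither
is.

Let $\mathcal L$ consist of the following vectors, where in the last three
lines $\ell$ carries an instruction $\mathrm{test}_i(\ell',\ell'')$:
\[
\begin{array}{lll}
1.&\ell+[j]&\text{if $(\ell,j)$ is live,}\\
2.&\alpha_i+s_\ell+[j]&\text{if $(\ell,j)$ is live,}\\
3.&\alpha_i+s'_\ell+[j]&\text{if $(\ell',j)$ is live,}\\
4.&\beta_i+s_\ell+[j]+\delta_i,\quad\beta_i+s'_\ell+[j]+\delta_i
&\text{if $(\ell,j)$ is live and $j_i=0$.}
\end{array}
\]
We check that $\mathcal L$ is closed under the relations, applied in either
direction. None of its vectors contains $h$, $c$ or $d$, so (H) and (T) never
apply.
\begin{itemize}
\item A vector of type 1 contains neither $a$ nor $b$. The relations (I) and
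(D) perform a step of the machine forward or backward within the bounds, and
give a vector of type 1. The relations (Z) give vectors of types 2 and 3.
\item On a vector of type 2 or 3, the only applicable relation of (Z) leads
back to type 1. Otherwise only $(*)$ can apply. It must consume
$\alpha_i+N_in_i$, so $j_i=0$. Then $(\ell',j)$ is the successor of
$(\ell,j)$, both are live, and the result has type 4.
\item On a vector of type 4, the middle relation of (Z) exchanges $s_\ell$
and $s'_\ell$, and $(*)$ leads back to type 2 or 3. Nothing else applies.
\end{itemize}
Now $w=\beta_2+s_{\ell_0}+[0,0]+\delta_2$ has type 4, whereas
$h\notin\mathcal L$. Hence $w\neq h$ in $B$.

Every relation preserves the total number of occurrences of $o$ and $d$.
Therefore $w\neq o$ and $a+c\neq b+o+d$ in $B$. Moreover, the neutral element
$0$ differs from $h$ and $o$, because no relation has an empty side.

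Interpret $g$ in $B$ by the function whose value is $o$ if all its arguments
lie in $\{h,o\}$, and $0$ otherwise. If $g$ is binary, this function is AC:
every bracketing of three arguments gives $o$ if all three lie in $\{h,o\}$,
and $0$ otherwise. Interpret the remaining symbols by the constant function
$0$. Then $f(h)=o$ and $f(w)=0$. So $B$ satisfies $\Gamma$ and, by $(*)$, the
instance \eqref{eq:inst}.
\end{proof}

Theorem~\ref{thm:undec} follows from Lemmas~\ref{lem:halt}, \ref{lem:type}
and~\ref{lem:nohalt}.

\subsection{Consequences}

\emph{Rigid $E$-unification modulo AC} asks, given a finite set $E$ of
equations and a goal $s\approx t$, all possibly with variables, whether there
is a ground substitution $\sigma$ such that $E\sigma$ entails
$s\sigma\approx t\sigma$ modulo AC.

\begin{cor}
Rigid $E$-unification modulo AC is undecidable, already with one AC symbol,
one unary symbol, constants, a ground goal and a single non-ground equation
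in two variables.
\end{cor}

\begin{proof}
Take \eqref{eq:ax} and the equations of $\Gamma$, with the goal
$a+c\approx b+o+d$.
\end{proof}

\begin{cor}\label{cor:class}
Let \X{} be empty. Then \Conf{} is
\begin{enumerate}
\item in NP if $\Sigma_{AC}=\emptyset$;
\item EXPSPACE-complete if $|\Sigma_{AC}|=1$ and $\Sigma_\CE=\emptyset$;
\item undecidable in all other cases.
\end{enumerate}
\end{cor}

\begin{proof}
Case 1 is due to~\cite{BFR17}. In case 2, every ground term over the
constants of the input is known, and Theorem~\ref{thm:main} applies. Case 3
is Theorem~\ref{thm:undec}.
\end{proof}

\begin{cor}
For the signatures of case 3, \Conf{} is undecidable for every theory \X,
even for a fixed clause.
\end{cor}

\begin{proof}
Use the same context and the disjunction of \eqref{eq:ax} with
$c+x\not\approx c$ and $d+y\not\approx d$. By (T), the instance of
Lemma~\ref{lem:halt} is still conflicting.

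Conversely, let $\sigma$ give a conflicting instance. Then $c+x\sigma=_Ec$
and $d+y\sigma=_Ed$. By Lemma~\ref{lem:amalgam}, the values of $x\sigma$ and
$y\sigma$ involve no generator from $Y_+$. They are therefore sums of named
terms, and we may assume that $\sigma$ contains no symbol of $\Sigma_\X$.

It now suffices to extend the models of Lemmas~\ref{lem:type}
and~\ref{lem:nohalt} to \X. Take the product of such a model with $(\N,+)$,
where all other symbols are interpreted by $0$. The product satisfies the
same ground literals and is countably infinite. The theory \X{} has a
countably infinite model too, obtained from an infinite power of a nontrivial
model by the L\"owenheim--Skolem theorem. As the signatures are disjoint, the
two structures can be placed on the same carrier.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the two usual forms of quantifier instantiation, which
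share one decision procedure for uninterpreted symbols, separate modulo AC.
Matching and unification can be decided modulo AC, linear arithmetic and
ground equalities within the complexity class of the ground problem. The same
holds for conflicts between known terms, because the equations which force a
given equality in a commutative monoid form a semilinear set. Unrestricted
conflict detection is undecidable, even for one fixed equation. A solver with
built-in AC symbols and uninterpreted functions must therefore either miss
some conflicting instances or give up termination of the search for them.

Our algorithm is designed for its worst-case bound and has not been
implemented. A practical version should extract the linear constraints from
the rewriting system computed by \textsf{AC(X)} rather than guess their
solutions. Two decidability questions also remain. The first is conflict
detection for axioms with a single variable. The second is rigid
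$E$-unification with several non-ground equations, when one AC symbol is the
only non-constant symbol.

\end{document}
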